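\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\oX}{\overline{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\T}{\Theta}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
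\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Deforming subordinate varieties to non-jacobians]{Deforming subordinate varieties in jacobians to non-jacobians:\\ subvarieties of $C^{(e)}$, $2\leq e\leq g-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A jacobian has many explicit subvarieties, and most other principally polarized abelian varieties ({\em ppav}) have very few that we know of. It is therefore natural to ask which subvarieties of a jacobian survive when it leaves the jacobian locus $\cJ_g$. Izadi \cite{I1,I2} studied this question for curves built from a pencil, with a view to the Hodge conjecture for theta divisors. Here we study it for linear systems of any dimension.

Let $C$ be a non-hyperelliptic complex curve of genus $g$, and let $L$ be a $g^r_d$ on $C$, possibly incomplete and possibly with base points. The subordinate variety
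\[
X=X_e(L):=\{D\in C^{(e)} : D\leq H\hbox{ for some }H\in L\}
\]
has a determinantal scheme structure (see Section \ref{defX}). Let $\oX=\oX_e(L)$ be its scheme-theoretic image in $JC$. Since $\oX_{d-e}(L)$ is a translate of $-\oX_e(L)$, we may suppose $d\geq 2e$. We say that $\oX$ {\em deforms out of} $\cJ_g$ if it has a flat deformation inside a first order deformation of $(JC,\T)$ which is not tangent to $\cJ_g$. For $r\geq e$ we have $\oX=W_e$, and Lombardi and Tirabassi \cite{LT} proved that $W_e$ does not deform out of $\cJ_g$ when $e\leq g-2$. So we assume
\begin{equation}\label{range}
1\leq r<e\leq g-2,\qquad d\geq 2e.
\end{equation}

The earlier results in this range concern $r=1$. For a general $g^1_4$, the curve $X_2(g^1_4)$ is a Prym-embedded curve \cite{R}, and it deforms with the Prym variety. By \cite{I1}, the only other possibility with $e=2$ has $d=5$ and $g=4$. For $3\leq e\leq g-3$, the main theorem of \cite{I2} says that $\oX$ can deform out of $\cJ_g$ only if
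\begin{equation}\label{izadi}
(d,h^0(L))=(2e,e)\quad\hbox{or}\quad (d,h^0(L))=(2e+1,e+1).
\end{equation}
That theorem assumes that the curves $X_{e'}(L)$, $e'\leq e$, are integral, and it makes a further genericity assumption. It was suggested in \cite{I2} that the curve is likely to deform when $C$ is bielliptic or $L\subset g^2_6$, and that it might deform when it is non-reduced or when $e=g-2$. We prove the following, with no assumption other than (\ref{range}).

\begin{theorem}\label{mainthm}
If $\oX_e(L)$ deforms out of $\cJ_g$, then $d=2e$ and $r=e-1$.
\end{theorem}

For a pencil this forces $d=4$, so none of the other curves deforms out of $\cJ_g$. The first case of (\ref{izadi}) does lead to deformations, however, once the pencil is replaced by the complete linear system. Then $\oX$ has dimension $e-1$ and twice the minimal cohomology class.

\begin{theorem}\label{converse}
Suppose that $C$ is neither trigonal nor a plane quintic, and that $d=2e$ and $r=e-1$.
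\begin{enumerate}
\item If $e\neq g-3$, or if $g\leq 6$, then $\oX_e(L)$ deforms out of $\cJ_g$.
\item If $e=g-3$ and $g\geq 7$, then $\oX_e(L)$ deforms out of $\cJ_g$ if and only if the following holds:
\begin{itemize}
\item[$(*)$] the canonical curve is the scheme-theoretic intersection of a quadric with an integral surface $\Sigma$, and a general divisor of the pencil $|K-L|$ lies on a conic contained in $\Sigma$.
\end{itemize}
\end{enumerate}
\end{theorem}

Thus, in the range (\ref{range}), the question is settled for all linear systems on all curves of Clifford index at least $2$. In large genus the answer is short and covers trigonal curves as well.

\begin{corollary}\label{largeg}
Suppose $g\geq 11$ and $3\leq e\leq g-3$. Then $\oX_e(L)$ deforms out of $\cJ_g$ if and only if $C$ is a double cover of an elliptic curve and $L$ is the inverse image of a complete linear system of degree $e$ on that curve.
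\end{corollary}

A first order result leaves room for families which are tangent to $\cJ_g$ without being contained in it. Outside the cases (\ref{izadi}) we exclude these too.

\begin{theorem}\label{allorders}
If (\ref{izadi}) does not hold, then every deformation of $(JC,\T)$ over a local Artin $\bC$-algebra which contains a flat deformation of $\oX_e(L)$ is the jacobian of a deformation of $C$.
\end{theorem}

The bound $e\leq g-2$ in Theorem \ref{mainthm} is sharp (see \ref{sharp}). Three questions are left open. We do not prove a full converse for curves of Clifford index $1$. We do not prove Theorem \ref{allorders} in the cases (\ref{izadi}). Finally, the deformations of Theorem \ref{converse} are constructed only to first order, except when $L$ comes from an elliptic curve, where we obtain actual families.

As in \cite{I1,I2}, which build on \cite{G}, we use the translates of $\T$ containing $\oX$. They are parametrized by the theta-dual of $\oX$ \cite{PP,GL}, which contains $W_{g-1-e}$. A deformation of $\oX$ induces a deformation of $W_{g-1-e}$ which may have poles. We find these poles from the splitting type of a vector bundle on $\bP^1$, and show that there are none if $d-e-r\geq 2$. For the converse we represent the obstruction by differentials of the third kind. In the main case we trivialize it by an explicit formula on a del Pezzo surface containing $C$.

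Plan of the paper: Section \ref{defX} contains the properties of $X$ that we need. In Section \ref{sectrans} we express the obstruction as a sum of residues. In Section \ref{sectpoles} we study the poles and prove Theorem \ref{mainthm}. Section \ref{secthigher} proves Theorem \ref{allorders}. In Section \ref{sectconstr} we construct deformations, and in Section \ref{sectconsq} we deduce Theorem \ref{converse} and Corollary \ref{largeg}. The Appendix contains two lemmas on quadrics.

\section*{Notation and Conventions}

The curve $C$ is smooth, non-hyperelliptic and identified with its canonical image, and $K$ is a canonical divisor. We refer to \cite{ACGH} for the theorems of Castelnuovo, Clifford, Martens, Noether and Petri. We use the same letter for a linear system $L$ and its invertible sheaf, and write $W(L)\subset H^0(L)$ for the corresponding vector space. We put
\[
f:=g-1-e\geq 1,\qquad M:=K-L,\qquad V:=H^1(\cO_C)=H^0(K)^*.
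\]
For an effective divisor $D$, the space $V(D)\subset V$ is the annihilator of $H^0(K-D)$, and $\langle D\rangle$ is its projectivization. For $x\in C$, $v_x$ is a generator of $V(x)$. The space of quadrics containing $C$ is $I_2(C)\subset S^2H^0(K)$.

A base point on $C$ identifies each $Pic^nC$ with $A:=JC$. We denote by $W_n$ the image of $C^{(n)}$, so that $\T=W_{g-1}$. We have $H^1(T_A)=V\otimes V$. The polarized deformations form the subspace $S^2V$, and the tangent space to $\cJ_g$ is the annihilator $H^1(T_C)\subset S^2V$ of $I_2(C)$.

Let $\cP$ be the pull-back of $\cO_A(\T)$ by the sum map $A\times A\ra A$, let $\theta$ be its natural section, and let $\cP_a$ be its restriction to $A\times\{a\}$. On any scheme over $A\times A$ where $\theta$ vanishes, the derivative $\partial_v\theta$ in a direction $v\in V$ is a well-defined section of $\cP$.

For an invertible sheaf $\cK$ on $C$, let $\cK^{[e]}$ be the bundle on $C^{(e)}$ with fibers $H^0(\cK|_D)$. We use the following standard facts. The space of sections of $\det\cK^{[e]}$ is $\Lambda^eH^0(\cK)$, and the same holds over open subsets of $C$. The product $\det\cK_1^{[e]}\otimes\det\cK_2^{[e]}$ depends only on $\cK_1\otimes\cK_2$. The canonical sheaf of $C^{(e)}$ is $\det K^{[e]}$. For $a\in Pic^fC$, the pull-back of $\cP_a$ to $C^{(e)}$ is $\det(K-a)^{[e]}$; this holds in families, locally on the base, by the description of $\cO(\T)$ as a determinant of cohomology.

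\section{The scheme $X_e(L)$ and its properties}\label{defX}

\subsection{} The scheme $X\subset C^{(e)}$ is defined by the maximal minors of the evaluation map $W(L)\otimes\cO\ra L^{[e]}$. For pencils this is the definition of \cite{I2}. Let $\tX=\tX_e(L)\subset C^{(e)}\times L$ be the scheme of pairs $(D,H)$ with $D\leq H$. It is the inverse image of $L\subset C^{(d)}$ in $C^{(e)}\times C^{(d-e)}$. Hence
\[
\pi:\tX\lra L
\]
is finite and flat of degree $\binom de$, and $\tX$ is reduced if $L$ contains a reduced divisor.

The scheme $\tX$ is also the zero scheme of a regular section of $L^{[e]}\boxtimes\cO(1)$. The direct image of its Koszul complex is the Eagon--Northcott complex of $X$ (see \cite[Appendix B]{L}), so the direct image of $\cO_{\tX}$ is $\cO_X$. In particular $\oX$ is the scheme-theoretic image of $\tX$. Thus a section of an invertible sheaf on $\oX\times B$, for any scheme $B$, is zero as soon as its pull-back to $\tX\times B$ is zero.

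\subsection{} Let $P\subset L$ be a pencil and let $\cH\subset C\times P$ be its universal divisor. For an invertible sheaf $\cK$ on $C$, let $\cV$ be the direct image on $P=\bP^1$ of the pull-back of $\cK$ to $\cH$. It is a vector bundle of rank $d$. The first part of the next lemma is a form of a result of Laksov and Thorup \cite{LaT}.

\begin{lemma}\label{lemV}
There are isomorphisms, valid also for families of sheaves $\cK$ and compatible with base change,
\[
\pi_*\left(\det\cK^{[e]}|_{\tX_e(P)}\right)\cong\Lambda^e\cV,\qquad R\Gamma(\cV)\cong R\Gamma(\cK),\qquad R\Gamma(\cV(-1))\cong R\Gamma(\cK(-L)).
\]
Restriction of sections from $C^{(e)}$ to $\tX_e(P)$ becomes the natural map $\Lambda^eH^0(\cV)\ra H^0(\Lambda^e\cV)$. Multiplication by linear forms on $P$ becomes multiplication by elements of $W(P)$.
\end{lemma}

\begin{proof}
Let $H\in P$ and let $C'\subset C$ be an affine open set containing $H$. Then $\Lambda^eH^0(C',\cK)$ maps onto the space of sections of $\det\cK^{[e]}$ on $\pi^{-1}(H)$, and this map factors through $\Lambda^eH^0(\cK|_H)$. So the natural map $\Lambda^e\cV\ra\pi_*\det\cK^{[e]}$ is a surjection of bundles of the same rank.

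Next, $\cH$ has an equation $l_0y_0+l_1y_1$, where $l_0,l_1$ is a basis of $W(P)$ and $y_0,y_1$ are coordinates on $P$. The other two isomorphisms come from the sequence
\[
0\lra\cK(-L)\boxtimes\cO(-1)\lra\cK\boxtimes\cO\lra\cK|_{\cH}\lra 0
\]
and its twist by $\cO(-1)$. The last one is induced by multiplication by $l_0/y_1=-l_1/y_0$ on $\cH$, which gives the final assertion.
\end{proof}

\subsection{} Suppose $d=2e$ and $r=e-1$. Then $L$ is complete by Clifford's Theorem, and $X$ is a divisor with $\cO(X)=\det L^{[e]}$. Its class is $[\T]-(g-e-1)[C^{(e-1)}]$, which pushes forward to $2[\T]^{g-e+1}/(g-e+1)!$. For $D\in X$ we write $D'$ for an effective divisor with $D+D'\in L$. Let $X^0\subset\oX$ be the open set where $h^0(D)=h^0(D')=1$. Near a point of $X^0$ the varieties $W_e$ and $L-W_e$ are smooth, with tangent spaces $V(D)$ and $V(D')$. Their scheme-theoretic intersection is $\oX\cong\tX$ there, because $L$ is a scheme-theoretic fiber of $C^{(2e)}\ra A$.

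\begin{lemma}\label{lemCM}
If $d=2e$ and $r=e-1$, then $\oX$ is Gorenstein of pure dimension $e-1$, and $\oX\setminus X^0$ has codimension at least $2$.
\end{lemma}

\begin{proof}
Let $u:C^{(e)}\ra W_e$ be the natural map. Since $\deg(K+L)=2(g-1+e)$, we have $\omega_{C^{(e)}}(X)\cong u^*(\cP_a\otimes\cP_b)$ for some $a,b$. The Grauert--Riemenschneider Theorem then gives $R^iu_*\cO(-X)=0$ for $i>0$. As $W_e$ has rational singularities \cite{K}, we obtain $Ru_*\cO_X=\cO_{\oX}$. By duality the dualizing complex of $\oX$ is
\[
Ru_*\omega_X[e-1]=(\cP_a\otimes\cP_b)|_{\oX}[e-1].
\]
This proves the first assertion. The second follows from Martens' bound $\dim W^1_e\leq e-3$.
\end{proof}

\section{Translates of $\T$ containing $\oX$ and the first order obstruction}\label{sectrans}

\subsection{}\label{torsor} Let $\cA$ be the first order deformation of $A$ with class $\eta$. Choose an affine cover $\{U_\alpha\}$ of $A$ and trivializations $U_\alpha[\epsilon]\ra\cA$. They differ by vector fields $\eta_{\alpha\beta}$, which form a cocycle representing $\eta$. For a subscheme $Z\subset A$, the local flat deformations of $Z$ in $\cA$ form a torsor under the normal sheaf $N_{Z/A}$. The class of this torsor is the image of $\eta$ by the obstruction map
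\[
\nu:H^1(T_A)\lra H^1(N_{Z/A}).
\]

\subsection{} Let $q\in C^{(f)}$ satisfy $h^0(q)=1$, so that $h^0(K-q)=e+1$. Then $W_f$ is smooth at $q$. We denote by $N$ the normal bundle of $W_f$ at such points. Its fiber is
\[
N_q=V/V(q)=H^0(K-q)^*.
\]
The section $\theta$ vanishes on $C^{(e)}\times C^{(f)}$.

\begin{lemma}\label{lemiso}
The map $v\mapsto\partial_v\theta$ induces an isomorphism $N_q\cong H^0(C^{(e)},\cP_q)$. If moreover $h^0(M-q)=0$, then $H^0(C^{(e)},\cP_q)\ra H^0(\tX,\cP_q)$ is an isomorphism.
\end{lemma}

\begin{proof}
For general $D\in C^{(e)}$, the tangent hyperplane to $\T$ at $D+q$ is defined by the generator of $H^0(K-q-D)$. The resulting rational map from $C^{(e)}$ to $|K-q|=\bP^e$ is generically finite, hence dominant. So the kernel of $v\mapsto\partial_v\theta$ is $V(q)$. Both spaces have dimension $e+1$, which proves the first assertion. This argument also applies when $e=1$.

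Suppose $h^0(M-q)=0$ and apply Lemma \ref{lemV} to $\cK=K-q$ and a pencil $P\subset L$. We have $h^0(\cV)=e+1$ and $h^0(\cV(-1))=0$, so $\cV$ is the sum of $\cO^{e+1}$ and of line bundles of negative degrees. Therefore $H^0(\Lambda^e\cV)=\Lambda^eH^0(\cV)$, and a non-zero section of $\Lambda^e\cV$ vanishes nowhere. This proves the assertion for $P$. A section of the vector bundle $\pi_*\cP_q$ on $L$ which vanishes at one point vanishes on all pencils through that point, hence is zero. So restriction from $\tX$ to $\tX_e(P)$ is injective, and the assertion for $L$ follows.
\end{proof}

\subsection{}\label{gamma} Let $F\in C^{(f-1)}$ be general and put $\Gamma=\Gamma_F:=C+F\subset W_f$. By the general position theorem, $h^0(q)=1$ for all $q\in\Gamma$. We have
\begin{equation}\label{seqN}
0\lra N^*|_\Gamma\lra H^0(K-F)\otimes\cO_C\lra\cO_C(K-F)\lra 0.
\end{equation}
So $H^0(N^*|_\Gamma\otimes K)$ is the kernel of $H^0(K-F)\otimes H^0(K)\ra H^0(2K)$. Every quadric in $I_2(C)$ containing $\langle F\rangle$ is the image of an element $\tau$ of this kernel. If $v_\alpha$ are rational sections of $N|_\Gamma$ with $v_\alpha-v_\beta=\eta_{\alpha\beta}$, then Serre duality gives, up to a non-zero constant,
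\begin{equation}\label{residue}
(\tau,\eta)=\sum_{q\in\Gamma}\Res_q(\tau,v_{\alpha}),
\end{equation}
where for each $q$ we choose $\alpha$ with $q\in U_\alpha$.

Call $q\in\Gamma$ {\em bad} if $h^0(M-q)>0$. Since $\deg M\leq 2f$, Clifford's Theorem gives $h^0(M)\leq f$, so $h^0(M-F)\leq 1$. If there is a bad point, then $h^0(M)=f$ and $H^0(M-F)$ is generated by one section $m$. Its divisor $G$ is a general member of $|M|$, and the bad points are the points $F+x$ with $x\leq G-F$. In this case Clifford's Theorem also gives $\deg M\in\{2f-1,2f\}$, so (\ref{izadi}) holds by Riemann--Roch.

\subsection{}\label{sections} Suppose now that $\eta\in S^2V$ and that $\cZ\subset\cA$ is a flat deformation of $\oX$. The divisor $\T$ extends to $\cA$, and hence $\theta$ extends to $\cA\times_{\bC[\epsilon]}\cA$. Let $B\ra U_\alpha$ be a morphism such that $\theta$ vanishes on $\oX\times B$. It gives a map $B[\epsilon]\ra\cA$. By flatness, the pull-back of the extended section to $\cZ\times B$ has the form
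\[
\epsilon s_\alpha,\qquad s_\alpha\in H^0(\oX\times B,\cP).
\]
The section $s_\alpha$ is compatible with pull-back in $B$. If $B$ maps to $U_\alpha\cap U_\beta$, then $s_\alpha-s_\beta=\partial_{\eta_{\alpha\beta}}\theta$.

Take $B=\Gamma\cap U_\alpha$. By Lemma \ref{lemiso} and base change, there is a unique rational section $v_\alpha$ of $N|_\Gamma$ such that
\[
s_\alpha=\partial_{v_\alpha}\theta .
\]
It is regular on $\Gamma\cap U_\alpha$ outside the bad points. Uniqueness gives $v_\alpha-v_\beta=\eta_{\alpha\beta}$, so (\ref{residue}) applies.

\section{The poles of the sections $v_\alpha$}\label{sectpoles}

We keep the notation of \ref{sections}. Fix a bad point $q\in\Gamma\cap U_\alpha$ and a pencil $P\subset L$. Let $R=\bC[[t]]$ be the completed local ring of $\Gamma$ at $q$, and let $q_t$ be the universal divisor on $C\times\Spec R$. Let $\cV$ be the bundle on $\bP^1_R$ associated with $\cK=K-q_t$.

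\begin{lemma}\label{lemsplit}
There is an integer $k\geq 1$, independent of $P$, such that
\[
\cV\cong\cE\oplus\cO^{e-1}\oplus\cO(-1)^{d-e-2}\oplus\cO(-2),
\]
where $0\ra\cO(-1)\ra\cE\ra\cO(1)\ra 0$ is the extension with class $t^k\in H^1(\cO(-2))=R$.
\end{lemma}

\begin{proof}
On the closed fiber we have $h^0(\cV(-1))=1$, $h^0(\cV)=e+1$ and $h^1(\cV)=1$. So this fiber is
\[
\cO(1)\oplus\cO^{e-1}\oplus\cO(-1)^{d-e-1}\oplus\cO(-2).
\]
For $j\geq 0$ the dimension of $H^0(\cV(j))$ is the same on both fibers. Hence the inclusion of the last three summands lifts to $\bP^1_R$, with quotient $\cO(1)$. The extension class lies in $H^1(\cO(-2))^{d-e-1}\oplus H^1(\cO(-3))$. Its last component is zero, since otherwise $h^0(\cV)$ would drop on the generic fiber. Its first component is not zero, because $h^0(\cV(-1))=0$ on the generic fiber. A change of basis turns it into $(t^k,0,\ldots,0)$. Finally, $k$ is the length of the torsion of $H^1(\cV(-1))=H^1(M-q_t)$, so it does not depend on $P$.
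\end{proof}

Put $R_k:=R/(t^k)$ and $E_0:=R^{e-1}$. The generic fiber of $\cE$ is $\cO^2$, so the negative summands of $\cV$ contribute no sections to $\Lambda^e\cV$, and
\begin{equation}\label{decomp}
H^0(\Lambda^e\cV)=\left(H^0(\cE)\otimes\Lambda^{e-1}E_0\right)\oplus\left(H^0(\det\cE)\otimes\Lambda^{e-2}E_0\right).
\end{equation}
The bundle $\cE$ is the push-out of the Euler sequence by $t^k:\cO(-1)\ra\cO(-1)$. Hence $\Lambda^2H^0(\cE)\ra H^0(\det\cE)$ is multiplication by $t^k$ on $R$. By Lemmas \ref{lemV} and \ref{lemiso}, the map $v\mapsto\partial_v\theta$ identifies $N\otimes R$ with the submodule
\begin{equation}\label{imageN}
\Lambda^eH^0(\cV)=\left(H^0(\cE)\otimes\Lambda^{e-1}E_0\right)\oplus t^k\left(H^0(\det\cE)\otimes\Lambda^{e-2}E_0\right).
\end{equation}
Write $s=s_0+s_1$ for the pull-back of $s_\alpha$, decomposed according to (\ref{decomp}). We see that $t^kv_\alpha$ is always regular at $q$, and that $v_\alpha$ is regular at $q$ if and only if $s_1\equiv 0$ modulo $t^k$.

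The next lemma produces more infinitesimal translates of $\T$ containing $\oX$.

\begin{lemma}\label{lemw}
Over $R_k$ the section $m$ vanishes on $q_t$. If $w\in V$ annihilates $mW(L)$, then $\partial_w\theta=0$ on $\tX_e(L)\times\Spec R_k$. The same holds with $P$ in place of $L$.
\end{lemma}

\begin{proof}
Over $R_k$ the extension $\cE$ splits, so $M-q_t$ has a section $m'$ which is non-zero on the closed fiber. Its image in $H^0(M-F)\otimes R_k$ is a unit times $m$, and we may suppose that it is $m$.

Work locally on $\tX\times\Spec R_k$, and let $l$ be an equation of the universal divisor $H\geq D$ of $L$. Then $ml=ab$, where $b$ is the natural section of $\cO(D+q_t)$, and $a$ is a section of $K-D-q_t$. Both are non-zero on every fiber. Deform $\cO(D+q_t)$ in the direction $w$, with parameter $\delta$, $\delta^2=0$. Its cohomology is computed by a square matrix $\varphi_0+\delta\varphi_1$, whose determinant is a local expression of $\theta$. We can choose bases such that $b$ is the first basis vector of the source and, by Serre duality, $a$ is the first coordinate on the target. Then the first row and column of $\varphi_0$ vanish. The corner entry of $\varphi_1$ is $\pm w(ab)=\pm w(ml)=0$. So the determinant vanishes modulo $\delta^2$.
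\end{proof}

\begin{proposition}\label{proppoles}
\begin{enumerate}
\item If $d-e-r\geq 2$, then $v_\alpha$ is regular at $q$.
\item If $\tau\in H^0(N^*|_\Gamma\otimes K)$ lies in $mW(L)\otimes H^0(K)$, then $(\tau,v_\alpha)$ is regular at $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Over $R_k$ we have
\[
\cV=\cO(1)\oplus(\cO\otimes E_0)\oplus(\cO(-1)\otimes E_1)\oplus\cO(-2),
\]
with $E_1$ free of rank $d-e-1$. Let $u\in E_1$ be the basis vector given by $\cO(-1)\subset\cE$. Modulo $t^k$, we can write $s_1=\sigma\otimes u$ with $\sigma\in\Lambda^{e-2}E_0\otimes R_k$.

Let $w$ annihilate $mW(L)$. By Lemma \ref{lemw}, the morphism $q_t+\delta w$ from $B=\Spec R_k[\delta]$ to $U_\alpha$ satisfies the condition of \ref{sections}. Therefore $s$ modulo $t^k$ extends over $R_k[\delta]$. If $\xi_w\in H^1(\cE nd\,\cV)$ is the class of the corresponding deformation of $\cV$ over $R_k$, this says
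\[
\xi_w\cdot s=0\quad\hbox{in }H^1(\Lambda^e\cV),
\]
where endomorphisms act as derivations. Let $x(w)\in E_1$ be the component of $\xi_w$ in $\mathrm{Ext}^1(\cO(1),\cO(-1)\otimes E_1)$. Consider the summand $\cO(-2)\otimes\Lambda^{e-2}E_0\otimes\Lambda^2E_1$ of $\Lambda^e\cV$. A derivation changes one factor at a time. So $s_0$ contributes nothing to this summand, and $s_1$ contributes only through its factor $\cO(1)$. We obtain
\begin{equation}\label{wedge}
\sigma\otimes(x(w)\wedge u)=0.
\end{equation}

We claim that on the closed fiber the vectors $x(w)$ span a space of dimension $d-e-r$. There the summand $\cO(1)$ corresponds to $m'\in H^0(\cV(-1))=H^0(M-q)$. The obstruction to extending this section is
\[
\xi_w\cdot m'=\pm\, w\cup m'\in H^1(M-q)=H^1(\cV(-1))=E_1\oplus H^1(\cO(-3)),
\]
and its first component is $x(w)$. The map $w\mapsto w\cup m'$ from $V$ to $H^1(M-q)$ is dual to the injection $m':H^0(L+q)\ra H^0(K)$. Since $h^0(L+q)=d-e+1$, the image of the annihilator of $mW(L)$ has dimension $d-e-r$. For $l\in W(P)$, the product $l(w\cup m')\in H^1(K-q)\cong H^1(K)$ is $w(ml)=0$. By Lemma \ref{lemV}, the component of $w\cup m'$ in $H^1(\cO(-3))$ is killed by all linear forms, so it is zero. This proves the claim.

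As $d-e-r\geq 2$, we can choose $w$ so that $x(w)\wedge u$ is non-zero on the closed fiber. Then (\ref{wedge}) gives $\sigma=0$, and $v_\alpha$ is regular.

(2) By (\ref{imageN}), the kernel of
\[
N\otimes R_k\lra H^0(\tX_e(P)\times\Spec R_k,\cP)
\]
is free of rank $e-1$, and it contains the class of $t^kv_\alpha$. By Lemma \ref{lemw} it contains the annihilator of $mW(P)$ in $N\otimes R_k$, which is also free of rank $e-1$. So these two modules are equal. Letting $P$ vary, we find that $t^kv_\alpha$ annihilates $mW(L)$ modulo $t^k$. Hence $(\tau,t^kv_\alpha)$ is divisible by $t^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By (\ref{range}) we have $d-e-r\geq 2$ unless $d=2e$ and $r=e-1$. If $d-e-r\geq 2$ and $\oX$ deforms in the direction $\eta$, all the residues in (\ref{residue}) vanish. So $\eta$ annihilates the quadrics of $I_2(C)$ which contain $\langle F\rangle$, for general $F$. These span $I_2(C)$ by Lemma \ref{lempetri}. Hence $\eta\in H^1(T_C)$.
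\end{proof}

If $d=2e$ and $r=e-1$, then $mW(L)=H^0(K-G)$, and part (2) of the proposition gives the following.

\begin{corollary}\label{corquad}
Suppose $d=2e$, $r=e-1$, and $\oX$ deforms in the direction $\eta\in S^2V$. Then, for general $G\in|M|$, every quadric containing $C$ and $\langle G\rangle$ is annihilated by $\eta$.
\end{corollary}

\section{Deformations of higher order}\label{secthigher}

\subsection{} Let $\cA$ be a polarized deformation of $A$ over a local Artin algebra, with a chosen extension of $\T$, and let $\cZ\subset\cA$ be a flat deformation of a closed subscheme $Z$. The theta-dual $T(\cZ)$ is the largest closed subscheme of $\cA$ such that $\theta$ vanishes on its fiber product with $\cZ$.

\begin{lemma}\label{lemdual}
The closed fiber of $T(\cZ)$ is $T(Z)$. If $T(Z)$ has codimension at least $h^0(Z,\cP_a)$ at a point $a$, then $T(\cZ)$ is flat near $a$.
\end{lemma}

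\begin{proof}
Near $a$, the derived direct image of $\cP$ under the projection with fibers $\cZ$ is represented, compatibly with base change, by a complex of free modules $K^0\ra K^1\ra\cdots$ whose differentials vanish at $a$. Then $K^0$ has rank $h^0(Z,\cP_a)$, and $T(\cZ)$ is the zero scheme of $\theta\in K^0$. Under the hypothesis, these equations form a regular sequence on the closed fiber, which implies flatness.
\end{proof}

\subsection{} Assume that (\ref{izadi}) does not hold. Let $U\subset W_f$ be the open set where $h^0(q)=1$ and $h^0(M-q)=0$. By \ref{gamma}, it contains $\Gamma_F$ for general $F$.

\begin{lemma}\label{lemH0}
Every section of $N$ on $U$ comes from a constant vector in $V$.
\end{lemma}

\begin{proof}
A section assigns to each $q\in U$ a class $w(q)\in V/V(q)$. By the dual of (\ref{seqN}) and the surjectivity in Lemma \ref{lempetri}, we have $H^0(N|_{\Gamma_F})=V/V(F)$. So for general $F$ there is a class $w(F)\in V/V(F)$ which induces $w(F+x)$ for all $x$.

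We continue by descending induction on the degree. Suppose that $w$ is defined compatibly on general divisors of degrees $n+1$ and $n+2\leq f$, and let $F'$ be general of degree $n$. For general $x$, the class $w(F'+x)$ is an affine line in $V/V(F')$ with direction $v_x$. Two general such lines meet, because they lie in the plane $w(F'+x+y)$. Three general ones have independent directions, so they are concurrent. The common point defines $w(F')$. For $n=0$ we obtain the required vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allorders}]
Let $\cZ\subset\cA$ be the deformation of $\oX$. For $q\in U$, Lemma \ref{lemiso} shows that $h^0(\oX,\cP_q)=e+1$ and that the tangent space to $T(\oX)$ at $q$ is $V(q)$. So $T(\oX)$ coincides with $W_f$ near $q$ and has codimension $e+1$. By Lemma \ref{lemdual}, $T(\cZ)$ induces a flat deformation $\cU\subset\cA$ of $U$.

We show by induction on the length of the base that $\cA=J\cC$ for a deformation $\cC$ of $C$, and that $\cU$ is open in a translate of $W_f(\cC)$. Suppose this holds modulo an ideal of length one, and lift the curve and the translation arbitrarily. Then $\cA$ and $J\cC$ differ by a class $\eta\in S^2V$. Both contain a lifting of the same deformation of $U$, so $\eta$ maps to zero in $H^1(U,N)$, and hence in $H^1(N|_{\Gamma_F})$. By \ref{gamma} and Lemma \ref{lempetri}, $\eta\in H^1(T_C)$. We change the lifting $\cC$ to make $\eta=0$. The two liftings of $U$ now differ by a section of $N$, and by Lemma \ref{lemH0} they agree after a change of the translation.
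\end{proof}

\section{The construction of deformations}\label{sectconstr}

In this section $d=2e$ and $r=e-1$.

\subsection{Bielliptic curves} The abelian varieties used here are obtained by a gluing familiar from the study of Prym varieties of bielliptic curves (see \cite{N}).

\begin{proposition}\label{propbi}
Let $\kappa:C\ra E$ be a double cover of an elliptic curve, and let $L=\kappa^*|\ell|$ with $\deg\ell=e$. Then $\oX$ deforms over a disc in a family of ppav which is not tangent to $\cJ_g$.
\end{proposition}

\begin{proof}
The scheme $\oX$ is reduced. If $D\leq\kappa^*H$ with $H\in|\ell|$, then either $D$ contains a fiber of $\kappa$, or $\kappa_*D=H$. Conversely, every divisor of degree $e$ containing a fiber belongs to $X$, since any effective divisor of degree $e-1$ on $E$ is contained in a member of $|\ell|$. Let $A_0$ be the kernel of the norm map $JC\ra JE$. After a translation, we thus have $\oX=Z_0\cup Z_1$, where $Z_0\subset A_0$ and $Z_1$ is invariant under $JE$.

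The sum map $A_0\times JE\ra A$ is an isogeny whose kernel is the graph of an embedding of $JE[2]$ in $A_0$. The polarization pulls back to a product polarization. The inverse image of $\oX$ is
\[
\big((Z_1\cap A_0)\times JE\big)\cup\bigcup_{b\in JE[2]}(Z_0-b)\times\{b\}.
\]
Keep $A_0$ fixed and vary $JE$, with its points of order $2$, in a versal family. The same formula defines a locally trivial family of subschemes, invariant under the kernel. The quotients form a family of ppav containing a flat deformation of $\oX$. Its Kodaira--Spencer class is $v^2$, where $v$ spans the tangent space to $JE$.

Write $K=\kappa^*\delta$, where $2\delta$ is the class of the branch divisor. Then $H^0(K)=\bC\omega_0\oplus H^0(E,\delta)$, where $\omega_0$ comes from $E$ and the second summand is the annihilator of $v$. Since $\deg\delta=g-1\geq 3$, the section $\omega_0^2\in H^0(E,2\delta)$ is the image of some $Q\in S^2H^0(E,\delta)$. The quadric $\omega_0^2-Q\in I_2(C)$ does not vanish at $v$, so $v^2\notin H^1(T_C)$.
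\end{proof}

\subsection{Differentials of the third kind}\label{third}

By Lemma \ref{lemCM}, local sections of $N_{\oX/A}$ extend uniquely across $\oX\setminus X^0$. The same is then true for the torsor of \ref{torsor}. So it is enough to deform $X^0$.

Locally on $X^0$, choose relative connections $\nabla_\alpha$ on the family of degree zero sheaves $\cO_C(D-D')$. Let $\rho_\alpha$ be the logarithmic derivative of the natural rational section. It is a family of elements of $H^0(K+D+D')$ with residue divisor $D-D'$. The differences $\rho_\alpha-\rho_\beta$ form a cocycle with values in $H^0(K)\otimes\cO_{X^0}$. This cocycle represents the obstruction to a global relative connection. For the Poincar\'e sheaf on $C\times A$, that obstruction is the component of the first Chern class in $H^0(K)\otimes H^1(\cO_A)=V^*\otimes V$, which is a non-zero multiple of the identity. Our family is its pull-back by $D\mapsto 2D-L$.

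View $\eta\in S^2V$ as a bilinear form on $H^0(K)$. It follows that the vector fields $\eta(\rho_\alpha-\rho_\beta,\cdot)$ represent a non-zero multiple of the restriction of $\eta$. Hence {\em $\oX$ deforms in the direction $\eta$ if there are local sections $\sigma_\alpha$ of $N_{X^0/A}$ with}
\begin{equation}\label{cobound}
\sigma_\alpha-\sigma_\beta=\eta(\rho_\alpha-\rho_\beta,\cdot).
\end{equation}

For general pencils the next result also follows from \cite{R}.

\begin{proposition}\label{prope2}
If $e=2$ and $C$ is neither trigonal nor a plane quintic, then $\oX$ deforms out of $\cJ_g$.
\end{proposition}

\begin{proof}
The pencil $L$ has no base points. Choose a reduced divisor $H=x_1+\cdots+x_4\in L$ and a coordinate $t$ on $L$ centered at $H$. Normalize $v_{x_i}$ by $v_{x_i}(\omega)=(\omega/dt)(x_i)$. Then $w:=v_{x_1}+v_{x_2}=-v_{x_3}-v_{x_4}$ is tangent to $\oX$ at the smooth points $x_1+x_2$ and $x_3+x_4$. The function
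\[
h_\alpha=\tfrac12\left(\tfrac{\rho_\alpha}{dt}(x_1)+\tfrac{\rho_\alpha}{dt}(x_2)-\tfrac{\rho_\alpha}{dt}(x_3)-\tfrac{\rho_\alpha}{dt}(x_4)\right)
\]
has at most simple poles, at the six points of $X$ over $H$. The residues cancel except at $x_1+x_2$ and $x_3+x_4$. So $\sigma_\alpha=h_\alpha w$ is a regular section of the normal sheaf, and (\ref{cobound}) holds for $\eta=w^2$. Since $C$ has no trisecant line, the point defined by $w$ is not on $C$. By Petri's Theorem, $w^2\notin H^1(T_C)$.
\end{proof}

\subsection{Curves on del Pezzo surfaces}

Let $S$ be a smooth projective surface with $-K_S$ nef and big, and suppose $C\in|-2K_S|$, so that $K_S^2=g-1\geq 3$. Recall (see \cite{D}) that $S$ is rational, that nef invertible sheaves on $S$ have no higher cohomology, and that $S^2H^0(-K_S)\ra H^0(-2K_S)$ is onto.

\begin{proposition}\label{propdP}
Suppose that $e\geq 3$ and that $L$ is base-point-free and birational. If $L$ or $M$ is the restriction of the class of a smooth rational curve on $S$, then $\oX$ deforms out of $\cJ_g$.
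\end{proposition}

\begin{proof}
{\em Step 1: extending $L$.} In both cases $L$ is the restriction of an invertible sheaf $\cL$ with $\cL\cdot(\cL+K_S)=-2$, since this condition is symmetric in $\cL$ and $-K_S-\cL$. As $-K_S\cdot\cL=e$, Riemann--Roch gives $h^0(\cL)\geq e$. Restriction to $C$ is injective, because $-K_S\cdot(\cL-C)<0$. So $H^0(\cL)=H^0(L)$. The fixed part of $|\cL|$ does not meet $C$, and we remove it. Now $\cL$ is nef, so $\chi(\cL)=e$ and its arithmetic genus is still zero. Since $L$ is birational, $|\cL|$ is not composed with a pencil. Its general member is therefore integral, hence smooth and rational. Put $\cM=-K_S-\cL$.

Let $\gamma\in H^0(-2K_S)$ be an equation of $C$. We take residues with the convention $\Res(\omega\wedge dz/z)=\omega$. Division by $\gamma$ followed by the residue on $C$ gives isomorphisms
\[
H^0(-K_S)\cong H^0(K),\qquad H^0(-K_S+\cL)\cong H^0(K+L),
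\]
because $K_S$ and $K_S+\cL$ have no cohomology in degrees $0$ and $1$. Locally on $X^0$, let $l\in H^0(\cL)$ define the curve $\ell$ which cuts $D+D'$ on $C$. Let $\psi_\alpha\in H^0(-K_S+\cL)$ correspond to $l\rho_\alpha$.

{\em Step 2: normal fields to $W_e$ and $L-W_e$.} For $c\in H^0(-K_S)$, the expression $2\gamma\,dc-c\,d\gamma$ is a global section of $\Omega^1_S(-3K_S)=T_S(-2K_S)$. Since $H^1(-2K_S)=0$, it is the symbol of a first order differential operator $\Delta_c:\cL\ra\cL(-2K_S)$. We choose $\Delta_c$ linearly in $c$. In local trivializations,
\[
\Delta_c(l)=(2\gamma\,dc-c\,d\gamma)\wedge dl+u_c\,l,
\]
with $u_c$ linear in $c$. We claim that
\[
\Phi^+_\alpha(c)=\frac{c\psi_\alpha+\Delta_c(l)}{l}\quad\big(c\in H^0(K-D)\big),
\]
\[
\Phi^-_\alpha(c)=\frac{c\psi_\alpha-\Delta_c(l)}{l}\quad\big(c\in H^0(K-D')\big)
\]
belong to $H^0(-2K_S)$. The multiples of $l$ form a subbundle over the reduced scheme $X^0$, so it suffices to check this at general points. Then $\ell\cong\bP^1$ meets $C$ transversally, and $-K_S$ has degree $e$ on $\ell$. By linearity we may suppose that $c\in H^0(K-D)$ does not vanish on $\ell$. Its divisor on $\ell$ is then $D$.

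The $2$-form $\psi_\alpha/(l\gamma)$ has residue $\rho_\alpha$ on $C$. Its residue on $\ell$ therefore has residue divisor $D'-D$. Since $\ell$ is rational, that residue is $-d\log(c^2/\gamma)$. On the other hand, the residue on $\ell$ of $\Delta_c(l)/(cl\gamma)$ is $d\log(c^2/\gamma)$. So $c\psi_\alpha+\Delta_c(l)$ vanishes on $\ell$. Exchanging $D$ and $D'$ changes the sign, and the claim follows.

For $c\in H^0(K-D)$, respectively $c\in H^0(K-D')$, we have
\begin{equation}\label{phidiff}
\Phi^\pm_\alpha(c)-\Phi^\pm_\beta(c)=c\,(\rho_\alpha-\rho_\beta)\in H^0(-2K_S).
\end{equation}

{\em Step 3: comparing them.} At a general point of $X^0$, an element $c$ of $H^0(K-D)\cap H^0(K-D')$ vanishes at $2e$ points of $\ell$. So $c=lm$ with $m\in H^0(\cM)$, and $\Phi^+_\alpha(c)-\Phi^-_\alpha(c)=2\Psi(l\otimes m)$, where
\[
\Psi(l\otimes m):=\Delta_{lm}(l)/l=(2\gamma\,dm-m\,d\gamma)\wedge dl+u_{lm}.
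\]
This formula defines a linear map $\Psi:H^0(\cL)\otimes H^0(\cM)\ra H^0(-2K_S)$. Let $\mu:H^0(\cL)\otimes H^0(\cM)\ra H^0(-K_S)$ be multiplication.

We claim that $\gamma\notin\Psi(\ker\mu)$. If $\sum l_i\otimes m_i\in\ker\mu$, then $\chi=\sum m_i\,dl_i$ is a global section of $\Omega^1_S(-K_S)=T_S$, and
\[
\Psi\left(\sum l_i\otimes m_i\right)=2\gamma\,d\chi-d\gamma\wedge\chi .
\]
Suppose this equals $\gamma$. Then the vector field $\chi$ is tangent to $C$, so it vanishes on $C$. Hence $\chi$ comes from $H^0(\Omega^1_S(K_S))$, which is zero because $-K_S$ is effective and $S$ is rational. This gives $\gamma=0$, a contradiction.

So there is a linear form $\lambda$ on $H^0(-2K_S)$ with $\lambda(\gamma)=1$ and $\lambda\Psi(\ker\mu)=0$. Write $\lambda\Psi=\lambda'\mu$ for a linear form $\lambda'$ on $H^0(-K_S)$. After replacing $\Delta_c$ by $\Delta_c-\lambda'(c)\gamma$, we have $\lambda\Psi=0$.

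{\em Step 4: the deformation.} Put $\eta(c,c')=\lambda(cc')$. A quadric which maps to $\gamma$ lies in $I_2(C)$ and is not annihilated by $\eta$. So $\eta\notin H^1(T_C)$. Let $\cI^+$ and $\cI^-$ be the ideals of $W_e$ and $L-W_e$. Their conormal spaces along $X^0$ are $H^0(K-D)$ and $H^0(K-D')$. So $h\mapsto\lambda\Phi^\pm_\alpha(dh)$ defines local homomorphisms $\cI^\pm\ra\cO_{X^0}$. By Step 3 they agree on $\cI^+\cap\cI^-$ at general points, hence everywhere. They therefore define a homomorphism $\sigma_\alpha$ on $\cI^++\cI^-$, which is the ideal of $X^0$. Equation (\ref{phidiff}) gives (\ref{cobound}).
\end{proof}

\subsection{The case $e=g-2$} Here $M=p+q$ is an effective divisor of degree $2$. The construction is a first order version of Wirtinger's degeneration of Prym varieties (see \cite{B}), combined with the theta-duality between a Prym-embedded curve and the locus $V^2$ (see \cite{LN}).

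\begin{proposition}\label{propg2}
If $e=g-2$ and $C$ is neither trigonal nor a plane quintic, then $\oX$ deforms out of $\cJ_g$.
\end{proposition}

\begin{proof}
Let $Y=C\cup(M-C)\subset Pic^1C$. The involution $\iota(a)=M-a$ exchanges the two components, which meet in the subscheme $M$ of $C$. If $p\neq q$, then $Y$ has two nodes, exchanged by $\iota$. If $p=q$, it has a tacnode. In that case $Y$ lies on an invariant smooth surface germ, which we can parametrize by an odd map
\[
(z,y)\longmapsto zv_p+yv'+(\hbox{terms of order}\geq 3),\qquad V(2p)=\bC v_p\oplus\bC v',
\]
so that the two branches are $y=\pm z^2$.

Choose an $\iota$-invariant abstract first order deformation of $Y$ which is locally $zy=\epsilon$ at the nodes, or $y^2=z^4+\epsilon$ at the tacnode. It exists because local deformations of a curve globalize, and we can average. Its image in $H^1(T_A|_Y)=V\otimes H^1(\cO_Y)$ is invariant. The Mayer--Vietoris sequence is
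\[
0\lra H^0(\cO_M)/\bC\lra H^1(\cO_Y)\lra V\oplus V\lra 0.
\]
The involution acts by $-1$ on $H^0(\cO_M)/\bC$ and exchanges the components, so the image of the first map is invariant. Thus the anti-invariant part of $H^1(\cO_Y)$ is $H^1(\cO_A)$. Our class therefore comes from some $\eta\in V\otimes V$, and the deformation embeds as $\cY\subset\cA$, where $\cA$ has class $\eta$.

On the component $C$, this gives rational sections $v_\alpha$ of $N_{C/A}$ as in \ref{gamma}, with $F=0$. Up to a common non-zero factor, their polar parts are $v_q/z_p$ at $p$ and $v_p/z_q$ at $q$, where $z_p,z_q$ are local coordinates normalizing $v_p,v_q$. The two coefficients agree by invariance. In the case of a tacnode, the polar part is that of $\partial_y/2y$, namely $v'/2z^2$. By (\ref{residue}), for $\tau$ in the kernel of $H^0(K)^{\otimes 2}\ra H^0(2K)$, the number $(\tau,\eta)$ is a fixed non-zero multiple of
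\[
\tau(v_p,v_q)+\tau(v_q,v_p),\qquad\hbox{respectively}\qquad\tau(v',v').
\]
So $\eta$ is symmetric. By Petri's Theorem, some quadric of $I_2(C)$ does not contain the line $\langle M\rangle$. Hence $\eta\notin H^1(T_C)$.

Let $D\in X^0$. By the first assertion of Lemma \ref{lemiso} for $e=1$, the theta-duals of $C$ and $M-C$ are $W_{g-2}$ and $L-W_{g-2}$ near $D$. So $T(Y)=\oX$ near $D$, and it has codimension $3$. Restricting to the component $M-C$, we find
\[
h^0(Y,\cP_D)\leq h^0(K-D-M)+h^0(K-D')=1+2.
\]
By Lemma \ref{lemdual}, $T(\cY)$ gives a flat deformation of $X^0$. It extends to $\oX$ by \ref{third}.
\end{proof}

\section{The classification and its consequences}\label{sectconsq}

\subsection{}\label{surfaces} We first describe the surfaces in condition $(*)$. Such a surface $\Sigma\subset\bP^{g-1}$ has degree $g-1$. It is smooth along the ample divisor $C$, so its singularities are isolated. By adjunction its general hyperplane section is an elliptic normal curve. Hence $\Sigma$ is normal and Gorenstein with $\omega_\Sigma=\cO_\Sigma(-1)$. By \cite{HW}, a normal Gorenstein surface with ample anticanonical divisor is either a cone over an elliptic curve, or a rational surface with rational double points.

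In the first case the conics in $(*)$ are pairs of rulings, $C$ is a double cover of the elliptic curve, and $M$ is an inverse image from that curve. In the second case the minimal resolution $S$ has $-K_S$ nef and big, $C\in|-2K_S|$, and $g-1=K_S^2\leq 9$. The surface $\Sigma$ then contains finitely many lines, so a general divisor of $|M|$ is cut by a smooth rational curve on $S$.

\begin{proof}[Proof of Theorem \ref{converse}]
By Propositions \ref{prope2} and \ref{propg2} we may suppose $e\geq 3$ and $f\geq 2$. The system $|M|$ is a $g^{f-1}_{2f}$. Neither $L$ nor $|M|$ has a base point, since $C$ does not have Clifford index $1$.

Suppose that $L$ is not birational. Its image has degree at least $e-1$, and $C$ is neither hyperelliptic nor trigonal. So $L$ maps $C$ two-to-one onto an elliptic curve of degree $e$, and Proposition \ref{propbi} applies. The same reasoning applies to $M$ when $f\geq 3$. Moreover, if $M$ is an inverse image from an elliptic curve by a double cover, then so are $K$ and $L$. For the existence statements we may therefore assume that $L$ is birational, and that $M$ is birational if $f\geq 3$.

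Castelnuovo's bound for $L$ gives $g\leq 9$ if $e=4$ or $5$, and $g\leq e+4$ if $e\geq 6$. This leaves the following cases.
\begin{itemize}
\item $e=3$ or $f=3$. Then $L$ or $M$ maps $C$ birationally onto a plane sextic. All its singular points, including the infinitely near ones, are double, since $C$ is neither hyperelliptic nor trigonal. Blowing them up gives $S$ with $C\in|-2K_S|$. Here $-K_S$ is nef and big because $C^2>0$. We apply Proposition \ref{propdP}, using a general line.
\item $e=f=4$. Then $g=9$ and $C$ is an extremal curve of degree $8$ in $\bP^3$. It is the smooth complete intersection of a quadric and a quartic. We apply Proposition \ref{propdP} to the minimal resolution of the quadric, using a general plane section.
\item $f=2$ and $g\geq 7$. If $(*)$ holds, then $\Sigma$ is not a cone, because $L$ is birational. Proposition \ref{propdP} applies by \ref{surfaces}.
\end{itemize}

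It remains to show that $(*)$ is necessary when $f=2$. Suppose that $\oX$ deforms in a direction $\eta\notin H^1(T_C)$. Let $J\subset I_2(C)$ be the hyperplane annihilated by $\eta$, let $\Sigma'$ be the scheme it defines, and let $Q\in I_2(C)\setminus J$. By Petri's Theorem, $\Sigma'\cap Q=C$ as schemes.

A general $G\in|M|$ consists of four points of the plane $\langle G\rangle$, no three of them collinear. So the restriction of $I_2(C)$ to this plane has dimension at most $2$. The kernel of the restriction lies in $J$ by Corollary \ref{corquad}. Hence the restriction of $J$ has dimension at most $1$, and $\Sigma'$ contains a conic through $G$. It follows that $C$ is contained in a component $\Sigma$ of $\Sigma'$ of dimension at least $2$. Since $\Sigma'\cap Q$ is a smooth curve, $\Sigma'$ is a smooth surface along $C$, and $\Sigma\cap Q=C$. Every component of one of our conics meets $Q$, hence meets $C$, hence lies in $\Sigma$.
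\end{proof}

\begin{proof}[Proof of Corollary \ref{largeg}]
The condition is sufficient by Proposition \ref{propbi}. Conversely, suppose that $\oX$ deforms out of $\cJ_g$. Then $d=2e$ and $r=e-1$ by Theorem \ref{mainthm}. By Corollary \ref{corquad} and Lemma \ref{lemtrig}, $C$ is not trigonal. If $L$ were birational, each of the three cases above would give $g\leq 10$. So $L$ comes from an elliptic curve.
\end{proof}

\subsection{}\label{sharp} Theorem \ref{mainthm} fails for $e=g-1$, in every genus $g\geq 4$. Let $v_1,v_2\in V$ be general and let $L\subset|K|$ be their annihilator. Then $d=2e$ and $r=e-2$. Let $Z\subset\T$ be defined by $\partial_{v_1}\theta=\partial_{v_2}\theta=0$. On the smooth locus of $\T$, it is the inverse image of $L$ by the Gauss map, so it is smooth of dimension $g-3$ there. Since $Sing(\T)$ has dimension $g-4$, the scheme $Z$ is a reduced local complete intersection of pure dimension $g-3$. Every component of the reduced scheme $\tX_{g-1}(L)$ dominates $L$, and its general point maps to a smooth point of $\T$. Hence $Z=\oX_{g-1}(L)$. The equations of $Z$ extend to every deformation of $(A,\T)$. For $g=4$ this example is a curve, attached to a pencil of degree $6$.

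\section{Appendix}

\subsection{Quadrics containing a general secant space} The following is essentially Petri's basis of $I_2(C)$.

\begin{lemma}\label{lempetri}
Let $0\leq n\leq g-3$. As $F$ varies in any dense open subset of $C^{(n)}$, the quadrics containing $C$ and $\langle F\rangle$ span $I_2(C)$. For general $F$, the map $H^0(K-F)\otimes H^0(K)\ra H^0(2K-F)$ is onto.
\end{lemma}

\begin{proof}
Let $p_1,\ldots,p_{g-2}$ be general points. By the base-point-free pencil trick, the kernel of $H^0(K-\sum p_i)\otimes H^0(K)\ra H^0(2K)$ is $\Lambda^2H^0(K-\sum p_i)$. So no non-zero element of $I_2(C)$ vanishes on $\langle\sum p_i\rangle$. Since $\dim I_2(C)=\binom{g-2}{2}$, the linear forms $Q\mapsto Q(v_{p_i},v_{p_j})$, $i<j$, are a basis of $I_2(C)^*$. Let $Q_{ij}$ be the dual basis. Then $Q_{ij}$ contains the span of any $n$ of the points other than $p_i$. This proves the first assertion.

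It also follows that the quadrics containing $C$ and $\langle F\rangle$ form a space of dimension $\binom{g-2}{2}-\binom n2$. The image of the multiplication map thus has dimension
\[
\binom{g+1}{2}-\binom{n+1}{2}-\binom{g-2}{2}+\binom n2=3g-3-n=h^0(2K-F).\qedhere
\]
\end{proof}

\subsection{Trigonal curves} We use the following results of Maroni (see \cite{MS}). A trigonal canonical curve of genus $g\geq 5$ lies on a smooth rational normal scroll $\Sigma$ of type $(a,b)$, with $a+b=g-2$ and $b\geq a\geq(g-4)/3$, and $I_2(C)=I_2(\Sigma)$. If $h^0(L)\geq 2$ and $h^0(K-L)\geq 2$, then one of these two sheaves is the sum of $(h^0-1)g^1_3$ and an effective divisor, where $h^0$ is its number of sections.

\begin{lemma}\label{lemtrig}
Let $C$ be trigonal of genus $g\geq 11$, and let $L$ be a $g^{e-1}_{2e}$ with $3\leq e\leq g-3$. Then the quadrics containing $C$ and $\langle G\rangle$, for general $G\in|M|$, span $I_2(C)$.
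\end{lemma}

\begin{proof}
We have $a\geq 3$, and either $L=2g^1_3$, or $M=2g^1_3$, or $M=g^1_3+p$. In suitable coordinates $x_0,\ldots,x_a,y_0,\ldots,y_b$, the space $I_2(\Sigma)$ is spanned by the quadrics
\[
Q_{ij}=x_iy_{j+1}-x_{i+1}y_j\qquad(0\leq i<a,\ 0\leq j<b)
\]
and the analogous quadrics in the $x_i$ alone and in the $y_j$ alone.

The quadric $(lm)(l'm')-(l'm)(lm')$, for $l,l'\in H^0(L)$ and $m,m'\in H^0(M)$, contains the span of the divisor of $m$. In the first two cases our span therefore contains the $2\times 2$ minors of the matrix with columns $(x_i,x_{i+1},x_{i+2})$ and $(y_j,y_{j+1},y_{j+2})$. These include $Q_{ij}$, $Q_{i+1,j+1}$ and $Q_{i,j+1}+Q_{i+1,j}$ for $i\leq a-2$ and $j\leq b-2$. The first two types give every $Q_{ij}$ except $Q_{0,b-1}$ and $Q_{a-1,0}$. The third type gives these two, because $a,b\geq 3$. The same argument applies to the quadrics in one set of variables.

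Suppose $M=g^1_3+p$, and let $\eta$ annihilate our span. For general $H\in g^1_3$ we have $\eta\in H^1(T_C)+S^2V(H+p)$. Since $\langle H\rangle\subset\Sigma$, this means $\eta\equiv v_p\cdot u_H$ modulo $H^1(T_C)$, for some $u_H\in V(H)$. For two general divisors $H,H'$, we obtain $Q(v_p,u_H-u_{H'})=0$ for all $Q\in I_2(\Sigma)$. So $u_H-u_{H'}$ lies in the cone over the tangent plane to $\Sigma$ at $p$. This is contained in $V(2H_p)$, where $H_p\in g^1_3$ contains $p$. Since $a\geq 3$, the sum $V(H)+V(H')+V(2H_p)$ is direct. Hence $u_H=0$ and $\eta\in H^1(T_C)$.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, {\em Geometry of algebraic curves I}, Springer, 1985.

\bibitem[B]{B} A. Beauville, {\em Prym varieties and the Schottky problem}, Invent. Math. {\bf 41} (1977), 149--196.

\bibitem[D]{D} M. Demazure, {\em Surfaces de Del Pezzo}, Lecture Notes in Math. {\bf 777}, Springer, 1980, 21--69.

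\bibitem[G]{G} M. Green, {\em Quadrics of rank four in the ideal of a canonical curve}, Invent. Math. {\bf 75} (1984), 85--104.

\bibitem[GL]{GL} M. G. Gulbrandsen and M. Lahoz, {\em Finite subschemes of abelian varieties and the Schottky problem}, Ann. Inst. Fourier {\bf 61} (2011); arXiv:1004.1495.

\bibitem[HW]{HW} F. Hidaka and K. Watanabe, {\em Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. {\bf 4} (1981), 319--330.

\bibitem[I1]{I1} E. Izadi, {\em Deforming curves in Jacobians to non-Jacobians I: curves in $C^{(2)}$}, Geom. Dedicata {\bf 116} (2005), 87--109.

\bibitem[I2]{I2} E. Izadi, {\em Deforming curves in Jacobians to non-Jacobians II: curves in $C^{(e)}$, $3\leq e\leq g-3$}, Geom. Dedicata {\bf 115} (2005), 33--63.

\bibitem[K]{K} G. Kempf, {\em On the geometry of a theorem of Riemann}, Ann. of Math. {\bf 98} (1973), 178--185.

\bibitem[LN]{LN} M. Lahoz and J. C. Naranjo, {\em Theta-duality on Prym varieties and a Torelli theorem}, Trans. Amer. Math. Soc. {\bf 365} (2013); arXiv:1010.0398.

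\bibitem[LaT]{LaT} D. Laksov and A. Thorup, {\em A determinantal formula for the exterior powers of the polynomial ring}, Indiana Univ. Math. J. {\bf 56} (2007), 825--845.

\bibitem[L]{L} R. Lazarsfeld, {\em Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LT]{LT} L. Lombardi and S. Tirabassi, {\em Deformations of minimal cohomology classes on abelian varieties}, Commun. Contemp. Math. {\bf 18} (2016); arXiv:1410.7986.

\bibitem[MS]{MS} G. Martens and F.-O. Schreyer, {\em Line bundles and syzygies of trigonal curves}, Abh. Math. Sem. Univ. Hamburg {\bf 56} (1986), 169--189.

\bibitem[N]{N} J. C. Naranjo, {\em Prym varieties of bi-elliptic curves}, J. Reine Angew. Math. {\bf 424} (1992), 47--106.

\bibitem[PP]{PP} G. Pareschi and M. Popa, {\em Generic vanishing and minimal cohomology classes on abelian varieties}, Math. Ann. {\bf 340} (2008), 209--222.

\bibitem[R]{R} S. Recillas, {\em Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves}, Bol. Soc. Mat. Mexicana {\bf 19} (1974), 9--13.

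\end{thebibliography}

\end{document}
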